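\documentclass{llncs}

\usepackage{amsmath,amssymb}

\title{Tight Bounds for Routing Algorithms in Graphs of Low Highway Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
For graphs with $n$ vertices, diameter $D$ and highway dimension $h$, Abraham
et al.\ obtained hub labels of size $O(h\log D)$, and contraction hierarchies
with $O(nh\log D)$ shortcuts and query time $O((h\log D)^2)$. White gave lower
bounds of the same form for an older definition of highway dimension, and asked
whether they hold for the refined definition used in these upper bounds.
We determine the worst case under the refined definition, over the whole range
of parameters. With $\Lambda=1+\log\min\{D,n/h\}$, the query time is
$\Theta(h\Lambda)$ for {\sc hub labeling} and $\Theta(h^2\Lambda)$ for
{\sc contraction hierarchies} with distance pruning, and the number of shortcuts
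is $\Theta(nh)$. Thus {\sc contraction hierarchies} beats its known bounds by a
factor of $\log D$ in both time and space, and $\log D$ can be replaced by
$\log n$ for both algorithms. We also prove that the pruning is necessary, extend
the bound for {\sc hub labeling} to planar graphs, and give an $\Omega(h^2)$
bound for {\sc transit node routing}.
\end{abstract}

\section{Introduction}

Route planners answer many shortest path queries on one road network, so they
can afford a preprocessing phase whose output speeds up the query phase. Three
of the most successful algorithms of this kind are {\sc hub labeling}
\cite{gav,cohen,hl}, {\sc contraction hierarchies} \cite{ch} and
{\sc transit node routing} \cite{tnr}.

To explain their speed, Abraham et al.\ introduced the \emph{highway dimension}
\cite{hd}, and later refined its definition \cite{hdnew}. For a graph with $n$
vertices, diameter $D$ and refined highway dimension $h$, they obtained labels of
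size $O(h\log D)$, contraction hierarchies with $O(nh\log D)$ shortcuts and query
time $O((h\log D)^2)$, and global transit node queries in time $O(h^2)$.

White \cite{white}, building on a construction of Milosavljevi\'c \cite{milo},
gave lower bounds of the same four forms. They are stated for the original
definition. The graphs behind them have very large degree, which the refined
definition forbids, and White left open whether the bounds survive the
refinement. He also asked whether planarity might allow one to avoid them.

Several related bounds have appeared. Babenko et al.\ \cite{babenko} showed that
labels of size $O(h\log D)$ can be taken hierarchical. Kosowski and Viennot
\cite{kv} compute labels of average size $O(h\log D)$ in polynomial time, even
with the smaller skeleton dimension in place of $h$, and Gupta et al.\
\cite{gkv} obtain smaller oracles by using three hops instead of two. The work
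closest to our upper bounds is that of Collette and Iacono \cite{ci}. For
constant $h$, they search a sequence of shortcut graphs level by level in time
$O(\log(n+U))$, where $U$ is the ratio of the extreme edge lengths. Their space
bound is $O(n\log(n+U))$, and their bounds hide a polynomial in $h$. Search
spaces have also been bounded in terms of treewidth and separators
\cite{bcrw,bs}, and Rupp and Funke \cite{rf} proved an $\Omega(\sqrt n)$ bound
for labels and search spaces in planar graphs.

\subsection{Our results}

From now on, highway dimension means the refined version ($\hat h$ in
\cite{white}). For $1\le h\le n$, let $\mathcal G(n,h,D)$ be the class of graphs
with at most $n$ vertices, highway dimension at most $h$ and diameter at most
$D$. Put
\[
\Lambda=1+\log_2\min\{D,\;n/h\}.
\]

\begin{theorem}\label{main}
Let $n\ge h\ge420$ and $D\ge16$. With the best possible preprocessing, the worst
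case over $\mathcal G(n,h,D)$ of the query time is $\Theta(h\Lambda)$ for
{\sc hub labeling} and $\Theta(h^2\Lambda)$ for {\sc contraction hierarchies}.
The upper bounds hold for every query, and come from a single contraction order
that creates $O(nh)$ shortcuts. The lower bounds hold for the average query, on
a single graph with integer edge lengths.
\end{theorem}

The upper bounds need no restriction on $h$ or $D$. We also show that $O(nh)$
shortcuts is optimal in terms of $n$ and $h$, and that {\sc transit node routing}
needs time $\Omega(h^2)$. This answers White's question about the two
definitions. His bounds for {\sc hub labeling} and {\sc transit node routing}
carry over to the refined one, and both of his bounds for
{\sc contraction hierarchies} fail for it.

We add two complements. First, the $\Omega(h\log D)$ bound for labels holds in
subgraphs of the square grid whenever $D\ge h^{1+\varepsilon}$, so planarity does
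not avoid it. Second, our search in a contraction hierarchy is pruned by distance,
as in the analysis of Abraham et al. We prove that this is needed: without
pruning, the average query can take time $h^{3-\varepsilon}$ under every order,
even when $D$ is constant.

As in \cite{hdnew}, the upper bounds start from minimum hitting sets.
Polynomial-time preprocessing costs a factor $O(\log h)$ in the size of the
labels and the number of shortcuts, and the square of this factor in the query
time of {\sc contraction hierarchies}.

Section 2 gives the definitions and the graphs for the lower bounds. Sections 3,
4 and 5 treat the three algorithms in turn. Theorem \ref{main} is the
combination of Theorems \ref{hl lb}, \ref{ch lb} and \ref{ch ub}. Section 6
lists what remains open.

\section{Preliminaries}

Graphs are connected and undirected, with at least two vertices. As in
\cite{hdnew}, edge lengths are at least $1$, shortest paths are unique, and
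every edge is a shortest path. We write $P(u,v)$ for the shortest $u$--$v$ path,
$d(u,v)$ for its length, and $B(v,r)=\{u\mid d(u,v)\le r\}$. Averages are taken
over uniformly random sources and targets.

\subsection{Highway Dimension}

Let $Q$ be a shortest path of length greater than $r$. A nonempty path obtained
by deleting none, one or both of the ends of $Q$ is \emph{$r$-significant}, and
$Q$ is a \emph{witness} for it. The path is \emph{close} to $v$ if one of its
witnesses meets $B(v,2r)$. The \emph{highway dimension} \cite[Def.~3.4]{hdnew}
is the least $h$ such that, for all $r>0$ and all $v$, some $h$ vertices hit
every $r$-significant path close to $v$. (The original definition only asks to
hit the shortest paths longer than $r$ inside a ball of radius $4r$.)

An \emph{$r$-cover} is a set that hits all $r$-significant paths. Equivalently,
it contains both ends of every edge longer than $r$, and an interior vertex of
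every other shortest path longer than $r$. An $r$-cover is \emph{$g$-sparse} if
every ball of radius $2r$ contains at most $g$ of its vertices.

\begin{lemma}[\cite{hdnew}]\label{sparse}
A graph of highway dimension at most $h$ has an $h$-sparse $r$-cover $S_r$ for
every $r>0$.
\end{lemma}

\begin{proof}
Take an $r$-cover of minimum size. Its vertices in $B(v,2r)$ hit only paths
close to $v$, so they can be replaced by $h$ vertices. \qed
\end{proof}

\begin{lemma}\label{hit}
If $C$ is an $r$-cover and $d(u,v)>r$, then $P(u,v)$ contains a vertex
$x\in C\cap B(u,r)$. In particular $x\ne v$.
\end{lemma}

\begin{proof}
Let $y$ be the first vertex of $P(u,v)$ outside $B(u,r)$. Then $C$ contains $u$
or an interior vertex of $P(u,y)$. \qed
\end{proof}

\subsection{Definition of $\Gamma_1$ and $\Gamma_2$}

Given $n\ge h\ge420$ and $D\ge16$, let $q=20\lfloor h/420\rfloor$, and let $k$ be
the largest integer with $2^k\le\min\{\sqrt D,n/q\}$. Then $q=\Theta(h)$,
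$k\ge2$ and $k-1=\Omega(\Lambda)$.

Both graphs have the vertices $(a,i)$ with $1\le a\le q$ and $1\le i<2^k$. We
call $a$ the \emph{lane} and $i$ the \emph{layer}. Consecutive vertices of a lane
are joined by an edge of length $\ell$, and any two vertices of layer $i$ are
joined by a \emph{rung} of length $f(i)$. Let $\nu(i)$ be the exponent of $2$
in $i$. We set
\[
\Gamma_1:\ \ \ell=k,\ \ f(i)=2k-\nu(i);\qquad\qquad
\Gamma_2:\ \ \ell=2^k,\ \ f(i)=2^k+i .
\]
In both cases $\ell<f(i)\le2\ell$, and $f$ has a unique minimum on every interval
of layers.

For even $m$ with $0<m<2^k$, put $\sigma_m=2^{\nu(m)}-1$ and
\[
I_m^-=\{m-\sigma_m,\dots,m-1\},\qquad I_m^+=\{m+1,\dots,m+\sigma_m\}.
\]
The function $\nu$ is smaller on $I_m^-\cup I_m^+$ than at $m$. There are
$2^{k-1-j}$ values of $m$ with $\nu(m)=j$, so
\begin{equation}\label{sum}
\sum_m\sigma_m\ge(k-1)2^{k-2}.
\end{equation}

\subsection{Properties of $\Gamma_1$ and $\Gamma_2$}

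\begin{lemma}\label{paths}
Let $i\le j$. The unique shortest path from $(a,i)$ to $(b,j)$ stays in its lane
if $a=b$. Otherwise it follows lane $a$ to the layer $m\in[i,j]$ that minimizes
$f$, takes one rung, and follows lane $b$.
\end{lemma}

\begin{proof}
Every path has at least $j-i$ lane edges, which settles the case $a=b$. For
$a\ne b$, the stated path has length at most $(j-i+2)\ell$. A path that uses two
rungs, or leaves the layers $[i,j]$, is longer than this. \qed
\end{proof}

\begin{lemma}\label{member}
Both $\Gamma_1$ and $\Gamma_2$ belong to $\mathcal G(n,h,D)$.
\end{lemma}

\begin{proof}
There are fewer than $q2^k\le n$ vertices, and the diameter is at most
$2^k\ell\le4^k\le D$. Let $P$ be $r$-significant and close to $v$, and put
$x=r/\ell$. Then $P$ has a vertex within $2x+1$ layers of $v$. If $x<5$, the $21$
layers nearest to $v$ hit $P$.

If $x\ge5$, a witness has more than $x-2$ lane edges, so $P$ meets at least
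$g=\lfloor x\rfloor-2\ge2x/5$ consecutive layers. Hence $P$ meets a layer
divisible by $g$ within $2x+g\le6g$ layers of $v$. There are at most $13$ such
layers. So the highway dimension is at most $21q\le h$. \qed
\end{proof}

\section{Hub Labeling}

We describe the algorithm and prove the lower bound of Theorem \ref{main}, and
then give a planar version of it. The matching upper bound comes from the
contraction order of Section 4.

\subsection{The algorithm}

A \emph{labeling} assigns a set $L(v)\subseteq V$ to each vertex $v$, so that
$L(s)\cap L(t)$ contains a vertex of $P(s,t)$ for all $s$ and $t$. Such a vertex
is a \emph{hub} of the pair. The distance $d(v,x)$ is stored for each
\emph{entry} $(v,x)$ with $x\in L(v)$. A query merges two sorted labels in time
$\Theta(|L(s)|+|L(t)|)$.

Under the original definition of highway dimension, the factor $\log D$ cannot
be replaced by $\log n$. The complete graph on $\{1,\dots,n\}$ with lengths
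$16^{\max\{i,j\}}$ has original highway dimension $1$, and each of its pairs
needs an entry of its own. So the $O(h\log n)$ bound in Theorem \ref{main}
depends on the refinement.

\subsection{Lower bounding the query time}

As in \cite{white}, we divide the shortest paths into classes that cannot share
entries, and bound the number of paths that one entry can serve.

\begin{theorem}\label{hl lb}
Every labeling of $\Gamma_1$ has average label size at least
$(q-1)(k-1)/4=\Omega(h\Lambda)$.
\end{theorem}

\begin{proof}
Fix an even $m$, and consider the $q(q-1)\sigma_m^2$ pairs $s=(a,i)$, $t=(b,j)$
with $a\ne b$, $i\in I_m^-$ and $j\in I_m^+$. By Lemma \ref{paths}, $P(s,t)$
changes lanes in layer $m$. Let $x$ be a hub of the pair. Charge the pair to the
entry $(s,x)$ if $x$ is in lane $b$, and to $(t,x)$ if $x$ is in lane $a$.

An entry fixes one end of the pair and the lane of the other end, so it is
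charged at most $\sigma_m$ times. Hence at least $q(q-1)\sigma_m$ entries are
charged. A charged entry determines $m$, because $m$ maximizes $\nu$ on the
interval between the layers of its two vertices. Now sum over $m$, apply
(\ref{sum}), and divide by $|V|<q2^k$. \qed
\end{proof}

\subsection{Lower bounding the query time in planar graphs}

\begin{theorem}\label{planar}
There is a constant $c$ such that, for $h\ge c$, $D\ge ch$ and $n\ge ch^2$, the
class $\mathcal G(n,h,D)$ contains a weighted subgraph of the square grid in
which every labeling has average label size
$\Omega(h\log\min\{D/h,\,n/h^2\})$.
\end{theorem}

\begin{proof}
Here $q$ is even and $k\ge2$; both are chosen at the end. Take the vertices
$(a,i)$ with lane $1\le a\le q$ and column $0\le i\le q(2^k-1)$. \emph{Step} $i$
consists of the edges $(a,i)$--$(a,i+1)$, of length $1$, and the diagonals
$(a,i)$--$(a+1,i+1)$, of length $1+\varepsilon_i$. The map $(a,i)\mapsto(a,i-a)$
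embeds this graph in the square grid.

\emph{Block} $m$ consists of the steps $i$ with $(m-1)q\le i<mq$. Choose distinct
$\varepsilon_i>0$ that increase with $i$ inside each block and are smaller in
blocks with larger $\nu(m)$. Break the remaining ties by a much smaller increase
of the lengths. If the $\varepsilon_i$ are small enough, every shortest path has
the fewest possible edges, and so is a monotone staircase in the grid.

The highway dimension is $O(q)$. For $r<16$, the paths close to $v$ are hit by
$O(1)$ vertices. For $r\ge16$, an $r$-significant path close to $v$ has a subpath
within distance $O(r)$ of $v$ that extends at least $r/8$ in one of the two grid
directions. So it is hit by $O(1)$ grid lines at spacing $\lfloor r/8\rfloor$,
cut off at distance $O(r)$ from $v$. A line across the lanes has at most $q$
vertices, and lines along the lanes are needed only if $r\le8q$.

Fix an even $m$. Let $s=(a,i)$ have $a\le q/2$, with step $i$ in a block of
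$I_m^-$. Let $t=(b,j)$ have $b>q/2$, with step $j-1$ in a block of $I_m^+$. There
are $(q/2)^2(q\sigma_m)^2$ such pairs. The path $P(s,t)$ takes its $b-a$
diagonals in the cheapest steps, which are the first $b-a$ steps of block $m$.

If the hub $x$ is in lane $b$, charge $(s,x)$. Otherwise $x$ and $m$ determine
$a$, and we charge $(t,x)$. Each entry is charged at most $q\sigma_m$ times. It
also determines $m$, as the block with the largest $\nu$ among the steps between
its two columns. By (\ref{sum}) there are at least $q^3(k-1)2^{k-4}$ entries.

The graph has at most $q^22^k$ vertices, so the average label size is at least
$q(k-1)/16$. Its diameter is $O(q2^k)$. Take $q$ to be a small constant multiple
of $h$, and $k$ as large as $n$ and $D$ permit. \qed
\end{proof}

\section{Contraction Hierarchies}

After describing the algorithm, we prove the lower bound on its query time. We
then prove the upper bound, first in terms of $D$ and then in terms of $n$. The
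last two subsections concern the number of shortcuts and the role of pruning.

\subsection{The algorithm}

Fix a linear order on $V$, and call later vertices \emph{higher}. Preprocessing
contracts the vertices from the lowest up, adding a set $E^+$ of shortcuts to
preserve distances. In the resulting graph $G^+=(V,E\cup E^+)$, two vertices $v$
and $w$ are adjacent exactly when all interior vertices of $P(v,w)$ are lower
than both. The edge has length $d(v,w)$. If $w$ is the higher end, we call it an
\emph{up-neighbor} of $v$, and the edge an \emph{upward edge} of $v$.

Let $H(s)$ be the set of vertices $w$ that are highest on $P(s,w)$. The highest
vertex of $P(s,t)$ lies in $H(s)\cap H(t)$, so $H$ is a labeling. Each vertex $w$
stores its \emph{range}
\[
\rho(w)=\max\{d(s,w)\mid w\in H(s)\}.
\]

The search from $s$ starts with $s$ in a queue. It repeatedly removes the lowest
queued vertex and \emph{scans} it by examining all its upward edges. A vertex $w$
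enters the queue only if the path found to it has length at most $\rho(w)$. Let
$R(s)$ be the set of scanned vertices. An $s$--$t$ query runs both searches to
the end, and minimizes the sum of the two distances over $R(s)\cap R(t)$. Its
cost is the number of vertices scanned plus the number of edges examined.

For $w\in H(s)$, the successive maxima along $P(s,w)$ lie in $H(s)$ and form an
upward path of length $d(s,w)$. So $H(s)\subseteq R(s)$, these vertices receive
their true distances, and the query is correct. Every vertex of $R(s)$ is the end
of an \emph{admissible path}, meaning an upward path from $s$ whose vertices $x$
all satisfy $d(s,x)\le\rho(x)$.

The range test is pruning by distance, with the smallest valid thresholds. Our
lower bounds count only the scans of $H(s)$, so they hold with or without it.

\subsection{Lower bounding the query time}

\begin{theorem}\label{ch lb}
For every contraction order of $\Gamma_1$, the average query costs
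$\Omega(q^2k)=\Omega(h^2\Lambda)$.
\end{theorem}

\begin{proof}
Put $g=q/2$ and fix an even $m$. Let $x_a$ be the highest vertex of lane $a$ in
the layers $I_m^-\cup\{m\}$, and $y_a$ the highest in the layers
$\{m\}\cup I_m^+$. By symmetry, assume that the $g$th highest $y_a$ is at least
as high as the $g$th highest $x_a$. Then there are sets $A$ and $A'$, of $g$
lanes each, such that $y_b$ is at least as high as $x_a$ for all $a\in A$ and
$b\in A'$.

Let $s=(a,i)$ with $a\in A$ and $i\in I_m^-$, and let $b\in A'$. The path
$P(s,y_b)$ follows lane $a$ up to layer $m$ and lane $b$ from there on. So $y_b$
is its highest vertex, and the search from $s$ scans $y_b$.

Next let $b,b'\in A'$, with $y_b$ lower than $y_{b'}$. The path $P(y_b,y_{b'})$
stays in the layers $\{m\}\cup I_m^+$ and in the lanes $b$ and $b'$. Its first
vertex higher than $y_b$ is therefore in lane $b'$, and is an up-neighbor of
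$y_b$. So the vertices $y_b$ with $b\in A'$ have at least $\binom g2$ upward
edges in total.

Thus $g\sigma_m$ sources each examine $\binom g2$ edges on account of $m$. The
pair $(s,y_b)$ determines $m$, as in Theorem \ref{hl lb}, so no scan is counted
twice. By (\ref{sum}), the average search examines at least $\binom g2(k-1)/8$
edges. \qed
\end{proof}

\subsection{Upper bounding the query time in terms of $D$}\label{sec:D}

\begin{theorem}\label{ch ub}
Every graph in $\mathcal G(n,h,D)$ has a contraction order in which each vertex
has $O(h)$ up-neighbors and $|R(s)|=O(h\Lambda)$ for each $s$. Consequently
$|E^+|=O(nh)$, every query costs $O(h^2\Lambda)$, and $H$ is a labeling with
labels of size $O(h\Lambda)$.
\end{theorem}

We prove the theorem here when $D\le n/h$, and in Section \ref{sec:n} when
$D>n/h$. Both proofs rest on covers that are sparse and nested at the same time.

Abraham et al.\ choose a sparse cover at each scale independently. The covers of
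$\log D$ scales may then accumulate in one small ball, which is the source of
their extra logarithm. We choose the covers from the largest scale down. Where
earlier choices have accumulated, we leave the ball alone and catch the paths on
an annulus around it.

Let $r_i=\frac12(\frac32)^i$, and let $z$ be the least integer with $r_z\ge D$.

\begin{lemma}\label{nested}
There are sets $V=C_0\supseteq C_1\supseteq\dots\supseteq C_z=\emptyset$ such
that each $C_i$ is a $75h$-sparse $r_i$-cover.
\end{lemma}

\begin{proof}
Let $W_r$ be the set of ends of edges longer than $r$, so that
$W_r\subseteq S_r$. Put $X_j=Y_j=\emptyset$ for $j\ge z$, and write
$X_{\ge i}=\bigcup_{j\ge i}X_j$. For $i=z-1,\dots,0$ we construct $X_i$ and
$Y_i\subseteq W_{r_i/8}$ such that
\begin{enumerate}
\item[(a)] $X_i\cup Y_i$ is a $2h$-sparse $r_i$-cover, and
\item[(b)] every ball of radius $r_i/32$ contains at most $52h$ vertices of
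$X_{\ge i}$.
\end{enumerate}

Write $r=r_i$. Call a ball of radius $r/32$ \emph{crowded} if it contains more
than $26h$ vertices of $X_{\ge i+13}$. Let $F$ be the set of centers of a maximal
family of disjoint crowded balls, and let $F^*=\bigcup_{c\in F}B(c,r/8)$. Every
crowded ball lies in $F^*$. Since $r_{i+13}/32>6r$, property (b) for $i+13$ shows
that the members of $F$ are more than $5r$ apart. Define
\[
X_i=\Bigl(S_r\cup\bigcup_{c\in F}\bigl(S_{r/8}\cap B(c,r/4)\bigr)\Bigr)
\setminus F^*,\qquad Y_i=W_{r/8}\cap F^* .
\]

We check (a). A ball of radius $2r$ meets at most one of the balls $B(c,r/4)$. So
it contains at most $h$ chosen vertices from $S_r$ and at most $h$ others, all
from $S_{r/8}\cap B(c,r/4)$. An end of an edge longer than $r$ lies in $X_i$ or
in $Y_i$.

Any other shortest path $Q$ longer than $r$ has an interior vertex $y\in S_r$,
and we are done unless $y\in B(c,r/8)$ for some $c\in F$. In that case one of the
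two parts into which $y$ divides $Q$ is longer than $r/2$, so it leaves
$B(c,r/4)$. Walking along this part from $y$, let $y''$ be the first vertex
outside $B(c,r/4)$, and let $y'$ be the last vertex of $B(c,r/8)$ before $y''$.
Then $d(y',y'')>r/8$. If $y'y''$ is an edge, then $y'\in Y_i$. Otherwise
$S_{r/8}$ contains an interior vertex of $P(y',y'')$, and this vertex is in
$X_i$. Either way we have chosen an interior vertex of $Q$.

We check (b). A crowded ball contains no vertex of $X_i$, so (b) for $i+1$
applies to it. Any other ball of radius $r/32$ contains at most $26h$ vertices of
$X_{\ge i+13}$, and at most $2h$ from each of $X_i,\dots,X_{i+12}$.

Finally let $C_i=\bigcup_{j\ge i}(X_j\cup Y_j)$. It is an $r_i$-cover, and
$C_0=V$ because every edge is longer than $r_0$. Consider a ball of radius
$2r_i$. The indices $j=i,\dots,i+10$ contribute at most $22h$ vertices to it.
Since $2r_i\le r_{i+11}/32$, the set $X_{\ge i+11}$ contributes at most $52h$.
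The sets $Y_j$ with $j\ge i+11$ all lie in $W_{r_i}\subseteq S_{r_i}$, so
together they contribute at most $h$. \qed
\end{proof}

Put $C_j=\emptyset$ for $j>z$. The \emph{level} $\lambda(v)$ is the largest $i$
with $v\in C_i$.

\begin{proof}[of Theorem \ref{ch ub} when $D\le n/h$]
Order the vertices by level, and let $v$ have level $i$. By Lemma \ref{hit},
every shortest path from $v$ that is longer than $r_{i+1}$ has an interior vertex
in $C_{i+1}$, and this vertex is higher than $v$. So $\rho(v)\le r_{i+1}$, and
the up-neighbors of $v$ lie in $C_i\cap B(v,r_{i+1})$. Likewise, the vertices of
level $i$ in $R(s)$ lie in $C_i\cap B(s,r_{i+1})$. Each of these sets has at most
$75h$ vertices, and there are $z=O(1+\log D)$ levels. \qed
\end{proof}

\subsection{Upper bounding the query time in terms of $n$}\label{sec:n}

The proof has three parts. The size of a ball around $s$ can double only
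$\log_2n$ times, and we can afford $O(h)$ vertices at each scale where it does.
The other scales form runs in which most nearby vertices lie close to a single
center. Along such a run the covers form a sequence of concentric separators,
and we reorder them by a weighted binary search tree. This last device is
familiar from heavy path decompositions \cite{st} and balanced box decompositions
\cite{arya}; the tree is built by weight bisection as in \cite{mehlhorn}. The
work lies in keeping the number of up-neighbors at $O(h)$, and in showing that
the search cannot slip past a separator along a path that is not shortest.

\paragraph{Tubes.}
A vertex $c$ is \emph{dominant} at scale $i\in\{0,\dots,z\}$ if
\[
|B(c,r_i/50)|>\tfrac12|B(c,50r_i)|.
\]
Let $Z_i$ be a maximal set of such vertices whose balls $B(c,r_i/50)$ are
disjoint. Two members of $Z_i$ are more than $49r_i$ apart, since otherwise each
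of their two small balls would have more vertices than the other.

Link $c\in Z_i$ to $c'\in Z_{i+1}$ if $d(c,c')\le r_i/10$. A member of $Z_i$ has
at most one link to each adjacent scale. A \emph{tube} is a maximal linked
sequence $c_a,\dots,c_b$ with $c_i\in Z_i$. It \emph{spans} the scales
$a,\dots,b$, its \emph{top} is $b$, and its \emph{center} is $c=c_a$. Summing
along the links gives $d(c,c_i)\le r_i/5$. Hence tubes are \emph{isolated}: two
tubes that span the same scale $i$ have centers more than $48r_i$ apart.

The \emph{positions} of the tube are $l=a+1,\dots,b$. The \emph{separator} at
position $l$ is
\[
U_l=\bigl(C_{l-1}\cap B(c,2r_{l-1})\bigr)\cup\bigl(C_l\cap B(c,2r_l)\bigr).
\]
It has at most $150h$ vertices. A vertex $x\in B(c,5r_b)$ \emph{feeds} position
$l$ if
\[
r_l/10\le\max\{d(c,x),r_a\}\le10r_l .
\]
The \emph{weight} of a position is the number of vertices that feed it. A vertex
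feeds at most $12$ positions, so the total weight is at most $12|B(c,5r_b)|$.

Build a binary search tree on the positions, with a weighted median at the root,
recursively on both sides. A subtree at depth $j$ has at most a $2^{-j}$ fraction
of the total weight. Give the positions distinct positive \emph{priorities}
$\pi(l)$ that increase toward the root. In any interval of positions, the one of
highest priority is an ancestor of all of them. Here a position counts as its
own ancestor.

\paragraph{The order.}
The \emph{key} of $x$ is the lexicographic maximum of $(\lambda(x),0)$ and of the
pairs $(b,\pi(l))$, over all tubes and positions with $x\in U_l$. Order the
vertices by key, breaking ties arbitrarily. Let $\lambda^*(x)$ be the first
coordinate of the key. We use three properties.
\begin{enumerate}
\item[(P1)] The range of $v$ and the lengths of its upward edges are at most
$r_{\lambda^*(v)+1}$. Indeed, all of $C_{\lambda^*(v)+1}$ is higher than $v$, so
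the argument of Section \ref{sec:D} applies.
\item[(P2)] A vertex $x$ of a separator is within $2r_{\lambda(x)}$ of the center
of the tube. If $\lambda^*(x)>\lambda(x)$, then the key of $x$ comes from a tube
that spans all scales from $\lambda(x)$ to $\lambda^*(x)$. Both statements follow
from the definition of $U_l$.
\item[(P3)] Let $p$ be a position of a tube with center $c$. If $x\in B(c,r_p)$
and $d(x,y)>r_p$, then $P(x,y)$ contains a vertex of $U_p$ other than $y$. This
is Lemma \ref{hit} for $C_p$.
\end{enumerate}

\begin{lemma}\label{degree}
Every vertex has $O(h)$ up-neighbors.
\end{lemma}

\begin{proof}
Let $i=\lambda^*(v)$. By (P1), at most $75h$ up-neighbors of $v$ lie in $C_i$.
Any other up-neighbor $w$ has $\lambda(w)<i\le\lambda^*(w)$. By (P1) and (P2),
its key comes from a tube that spans $i$ and has its center $c$ within
$r_{i+1}+2r_{i-1}<3r_i$ of $v$. By isolation, this tube is the same for all such
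$w$. Let $(b,\pi(l))$ be the key of $w$, and let $\delta=d(c,v)$. We show that
$w$ lies in one of six separators that depend only on $v$.

At most one position $l$ gives the same key as $v$. Otherwise $l$ belongs to the
set $\Pi$ of positions $p$ for which $(b,\pi(p))$ exceeds the key of $v$. For
$p\in\Pi$, all of $U_p$ is higher than $v$, so $U_p$ contains neither $v$ nor an
interior vertex of $P(v,w)$.

Case 1: $r_l\ge\delta$. Let $p$ be the smallest member of $\Pi$ with
$r_p\ge\delta$. By (P3), $d(v,w)\le r_p$, so $d(c,w)\le2r_p$. If $l>p$, then
$\lambda(w)\ge l-1\ge p$. So $w\in U_p$ whether or not $l=p$.

Case 2: $2r_l<\delta$. Let $p$ be the largest member of $\Pi$ with $2r_p<\delta$.
If $l\le p-2$, then $d(c,w)\le2r_{p-2}<r_p$, and (P3) applied to $P(w,v)$ gives
$w\in U_p$. Otherwise $l\in\{p-1,p\}$.

Case 3: $r_l<\delta\le2r_l$. At most two positions satisfy this. \qed
\end{proof}

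\begin{lemma}\label{cross}
Let $p$ be a position of a tube with center $c$ and top $b$. Let $w\in R(s)$ have
key less than $(b,\pi(p))$. If $d(c,s)\le r_p/4$, then $d(c,w)\le r_p$. If
$d(c,s)\ge4r_p$, then $d(c,w)>2r_p$.
\end{lemma}

\begin{proof}
Take an admissible path from $s$ to $w$. All its vertices are lower than all of
$U_p$. By (P3), none of its edges joins $B(c,r_p)$ to the complement of
$B(c,2r_p)$. It remains to show that it has no vertex $x$ with
$r_p<d(c,x)\le2r_p$.

Such an $x$ is not in $U_p$. So either $\lambda(x)\le p-2$, or $\lambda(x)=p-1$
and $d(c,x)>2r_{p-1}=\frac43r_p$. In both cases $d(c,x)>2r_{\lambda(x)}$, so by
(P2) $x$ is in no separator of our tube.

Suppose that $\lambda^*(x)>\lambda(x)$ and $\lambda^*(x)\ge p-1$. By (P2), the
key of $x$ then comes from another tube that spans $p-1$, with center within
$2r_{p-1}+2r_p=5r_{p-1}$ of $c$. This contradicts isolation, since our tube also
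spans $p-1$.

Two possibilities remain. If $\lambda^*(x)\le p-2$, then $\rho(x)\le\frac23r_p$,
whereas $d(s,x)>\frac34r_p$. If $\lambda^*(x)=\lambda(x)=p-1$, then
$\rho(x)\le r_p$, whereas $d(s,x)>(\frac43-\frac14)r_p>r_p$. Both contradict
admissibility. \qed
\end{proof}

Now fix $s$, and put $\mu(r)=\max\{h,|B(s,r)|\}$. If $w\in R(s)$ takes its key
from a tube with center $c$ and top $b$, then (P1) gives
\begin{equation}\label{near}
d(s,c)\le r_{b+1}+2r_b=3.5\,r_b .
\end{equation}

\begin{lemma}\label{tube}
Consider a tube with center $c$ that spans $a,\dots,b$ and satisfies
(\ref{near}). Let $u=\max\{d(s,c),r_a\}$. The number of vertices of $R(s)$ that
take their key from this tube is
\[
O\Bigl(h+h\log\frac{\mu(9r_b)}{\mu(u/4)}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\delta=d(s,c)$. Let $p^+$ be the smallest position with
$r_{p^+}\ge4\delta$, and $p^-$ the largest with $4r_{p^-}\le\delta$, when these
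exist. Let $w\in R(s)$ take its key from position $l$. At most seven positions
satisfy $\delta/4<r_l<4\delta$, and they account for $O(h)$ vertices. We claim
that in the other cases $l$ is an ancestor of $p^+$ or of $p^-$.

Suppose that $l\ge p^+$ and that some $p\in[p^+,l)$ has $\pi(p)>\pi(l)$. Lemma
\ref{cross} gives $d(c,w)\le r_p$. Also $\lambda(w)\ge l-1\ge p$. So $w\in U_p$,
which contradicts the maximality of its key. Suppose instead that $l\le p^-$ and
that some $p\in(l,p^-]$ has $\pi(p)>\pi(l)$. Lemma \ref{cross} gives
$d(c,w)>2r_p$, which contradicts $w\in U_l$. So $l$ has the highest priority in
$[p^+,l]$ or in $[l,p^-]$, and the claim follows.

Let $p\in\{p^+,p^-\}$. Then $u/6\le r_p\le6u$; for $p^-$ this uses that $p^-<b$,
by (\ref{near}). Every $x\in B(s,u/4)$ lies in $B(c,5r_b)$ and has
$\max\{d(c,x),r_a\}\in[3u/4,5u/4]$, so it feeds $p$. Thus an ancestor of $p$
whose subtree has weight above $h$ has subtree weight at least $\mu(u/4)$. The
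total weight is at most $12\mu(9r_b)$. So there are at most
$1+\log_2(12\mu(9r_b)/\mu(u/4))$ such ancestors, and each accounts for at most
$150h$ vertices.

The remaining ancestors of $p$ lie in one subtree of weight at most $h$. It
suffices to show that a vertex $w$ whose key comes from $l$ feeds a position in
the subtree of $l$, since then these ancestors account for at most $h$ vertices.
The positions whose separators contain $w$ form an interval, in which $l$ has the
highest priority. So its first position $l_0$ is in the subtree of $l$. We have
$d(c,w)\le2r_{l_0}$, and either $l_0=a+1$ or $d(c,w)>2r_{l_0-1}$. Hence $w$ feeds
$l_0$. \qed
\end{proof}

\begin{proof}[of Theorem \ref{ch ub} when $D>n/h$]
By Lemma \ref{degree}, it remains to bound $|R(s)|$. Call a scale $i$
\emph{large} if $|B(s,r_{i+1})|>h$. By (P1), at most $h$ vertices $w\in R(s)$
have $\lambda^*(w)$ not large, and we ignore them. Call $i$ \emph{quiet} if
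$0<i<z$ and
\[
|B(s,r_i/75)|>\tfrac12|B(s,75r_i)| .
\]
If $0<i<z$ is not quiet, then $|B(s,75r_i)|\ge2|B(s,75r_{i-22})|$, because
$(3/2)^{22}>75^2$. Considering each residue class modulo $22$, we see that only
$O(1+\log(n/h))=O(\Lambda)$ scales are large and not quiet.

We claim that $\lambda^*(w)$ is not quiet for any $w\in R(s)$. If $i$ is quiet,
then $s$ is dominant at each scale $j\in\{i-1,i,i+1\}$, so some $c_j\in Z_j$ is
within $r_j/25$ of $s$. These three vertices are linked. Hence some tube spans
$i-1$, $i$ and $i+1$, and its center $c$ is within $r_i/25+r_i/5<r_i/4$ of $s$.
A vertex $w\in R(s)$ with key $(i,0)$ would lie in
$C_i\cap B(c,2r_i)\subseteq U_i$, and so would have a larger key. A vertex
$w\in R(s)$ whose key came from a tube with top $i$ would give, by (\ref{near}),
a second tube violating isolation. This proves the claim.

Each large scale $i$ that is not quiet contributes at most $75h$ vertices with
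key $(i,0)$. By isolation, it is the top of at most one tube satisfying
(\ref{near}). Applying Lemma \ref{tube} to these $O(\Lambda)$ tubes gives
\[
|R(s)|=O(h\Lambda)+O(h)\sum_{\text{tubes}}
\bigl(\log\mu(9r_b)-\log\mu(u/4)\bigr).
\]

Each $r>0$ lies in only $O(1)$ of the intervals $[u/4,9r_b]$. Indeed, given a
tube whose interval contains $r$, let $i$ be the smallest scale that it spans
with $r_i\ge\max\{u/3.5,\,r/9\}$. This exists because $b$ qualifies. Then
$r/9\le r_i\le4r$, which leaves $O(1)$ choices for $i$. Also $d(s,c)\le3.5r_i$,
so $i$ determines the tube. Since $\log\mu$ is nondecreasing and lies between
$\log h$ and $\log n$, the sum is $O(\log(n/h))$. \qed
\end{proof}

\begin{remark}
The queue does not affect the running time on a word RAM. A search inserts and
removes $N=O(h\log n)$ integer ranks. With words of $\omega\ge\log n$ bits, each
operation takes time $O(1+\log N/\log\omega)=O(1+\log h)$ \cite{pt}.
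\end{remark}

\begin{remark}
The proof uses the highway dimension only through Lemma \ref{sparse}, for
$O(1+\log D)$ radii, and all its other steps take polynomial time. Covers that
are $O(h\log h)$-sparse can be found in polynomial time \cite[Sect.~8]{hdnew}.
This gives the polynomial-time bounds stated in the introduction.
\end{remark}

\subsection{Lower bounding the size of $E^+$}

\begin{theorem}
For all sufficiently large $h$ and all $n\ge h$, there is a graph with at most
$n$ vertices and highway dimension at most $h$ in which every contraction order
creates $\Omega(nh)$ shortcuts.
\end{theorem}

\begin{proof}
For a prime $p\ge7$, the polarity graph \cite{ers} has $M=p^2+p+1$ vertices, each
of degree $p$ or $p+1$. Two distinct vertices have at most one common neighbor,
and exactly one if they are not adjacent. Take $\lfloor n/M\rfloor$ copies, choose
a root in each, and join the roots in a path. With unit lengths, shortest paths
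are unique.

A shortest path has at most four edges inside copies. So the $r$-significant
paths close to a vertex are hit by $O(1)$ copies if $r<10$, and by $O(1)$ evenly
spaced roots if $r\ge10$. The highway dimension is thus $O(M)$. By Bertrand's
postulate, we can choose $M=\Theta(h)$ so that it is at most $h$.

Fix a copy, and let $v$ have $e_v$ higher neighbors in it. Each pair of these
neighbors is joined by an edge or a shortcut, and the pair determines $v$. The
average of $e_v$ is at least $p/2$, so by convexity there are at least
$Mp(p-2)/8$ such pairs. At most $M(p+1)/2$ of them are edges. So each copy has
$\Omega(M^2)$ shortcuts. \qed
\end{proof}

\subsection{Searching without pruning}

The \emph{unpruned} search omits the range test, and scans every vertex that can
be reached by an upward path. It too needs only one factor of $\log D$, but its
dependence on $h$ is worse.

\begin{theorem}
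{\rm(a)} For $h\ge2$, every graph in $\mathcal G(n,h,D)$ has an order in which
every unpruned search costs $h^{O(\log h)}(1+\log D)$.

{\rm(b)} For each fixed $\varepsilon>0$, there are graphs of bounded diameter and
arbitrarily large highway dimension $h$ in which, for every order, the average
unpruned search costs $\Omega(h^{3-\varepsilon})$.
\end{theorem}

\begin{proof}
(a) Color the vertices of level $i$ with $75h$ colors, so that two of them within
distance $r_{i+1}$ get different colors. Order by level and then by color. An
upward path has at most $75h$ vertices of each level, so it reaches vertices of
level $i$ only within distance $O(hr_i)$ of its start. By Lemma \ref{hit}, a ball
of radius $2r$ is covered by $h+1$ balls of radius $r$, centered at its center
and at its vertices in $S_r$. So the search scans $h^{O(\log h)}$ vertices per
level, each with $O(h)$ upward edges.

(b) Fix $k$ with $3k/(k+4)>3-\varepsilon$, let $q$ be large, and put $N=q^k$.
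Take a \emph{highway vertex} $x$ for each $x\in\{1,\dots,q\}^k$, and $N$
\emph{local vertices} $(j,x)$ for each $x$. Add the edges $(j,x)$--$x$ of length
$2$ and $(j,x)$--$(j',x)$ of length $3$. When $x$ and $y$ differ in exactly one
coordinate, add $x$--$y$ with length $4$ and $(j,x)$--$(j,y)$ with length $7$.
Break ties by a small perturbation. The diameter is $O(k)$, and every edge is a
shortest path.

No shortest path has a local interior vertex. Indeed, the two edges at such a
vertex would have lengths $2+3$, $2+7$, $3+3$, $3+7$ or $7+7$, and there are
alternatives of length at most $2$, $6$, $3$, $8$ and $12$, respectively. So the
highway vertices hit every $r$-significant path whose witness has at least two
edges. If a witness is a single edge that meets $B(v,2r)$, then $2r<15$, so its
ends differ from $v$ in at most four coordinates. Hence
$N\le h\le q^k+O(Nq^4)=O(q^{k+4})$, where the lower bound comes from the ends of
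the edges of length $3$.

The local vertices induce a Cartesian product of $k+1$ cliques. We claim that in
any ordered product of $j$ cliques, at least a fraction $\gamma_j$ of the ordered
pairs $(x,y)$ are joined by an upward path, possibly trivial. Here $\gamma_0=1$
and $\gamma_{j+1}=\gamma_j^2/4$.

For the induction step, view the product as $g$ copies of the smaller product,
joined by cliques of size $g$. Of all pairs that lie inside a copy, at least a
fraction $\gamma_j$ are joined. Discard those in which $y$ is among the highest
$\lfloor\gamma_jg/2\rfloor$ vertices of its new clique. At least a fraction
$\gamma_j/2$ remains. Each remaining pair extends within that clique to more than
$\gamma_jg/2$ joined pairs $(x,y')$, and $(x,y')$ determines $y$. This proves the
claim.

Now discard in the same way the highest $\lfloor\gamma_{k+1}N/2\rfloor$ vertices
of each clique of size $N$. It follows that the average search scans
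$\Omega(q^{2k})$ vertices that have $\Omega(N)$ upward edges each. Its cost is
$\Omega(q^{3k})=\Omega(h^{3-\varepsilon})$. \qed
\end{proof}

\section{Transit Node Routing}

This algorithm chooses a set $T$ of \emph{transit nodes}, usually of size about
$\sqrt{|V|}$, and a set $A(v)\subseteq T$ of \emph{access nodes} for each $v$. It
stores the distances within $T$, and those from each vertex to its access nodes.
A query is \emph{global} if
\[
d(s,t)=\min\{d(s,x)+d(x,y)+d(y,t)\mid x\in A(s),\ y\in A(t)\}.
\]
A filter sends each query either to this formula, at cost $|A(s)|\,|A(t)|$, or to
{\sc contraction hierarchies}. Only global queries may be sent to the formula.
This is the model of \cite{white}.

\subsection{Lower bounding the query time}

\begin{theorem}
In $\Gamma_2\in\mathcal G(n,h,D)$, for every $T$ with $|T|\le|V|/10$, and all
access nodes, filters and contraction orders, the average query costs
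$\Omega(h^2)$.
\end{theorem}

\begin{proof}
Call $s$ \emph{slow} if at least $q/10$ vertices of its layer are higher than
$s$. These vertices lie in $H(s)$ and form a clique, so the search from a slow
vertex costs $\Omega(q^2)$. Nine tenths of the vertices are slow. Call $s$
\emph{rich} if $|A(s)|\ge q/10$.

Case 1: at least a quarter of the vertices are rich. Then a constant fraction of
the queries have $s$ rich and slow, and $t$ rich. Such a query costs
$\Omega(q^2)$ wherever the filter sends it.

Case 2: fewer than a quarter are rich. Then at least $|V|/20$ vertices $s$ in the
layers up to $2^{k-1}$ are slow, not rich, and not in $T$. Given such an $s$, let
$t$ be in a layer at least $2^{k-1}$, and in a lane that avoids $s$ and $A(s)$.
There are at least $0.4|V|$ choices for $t$. Since $f$ is increasing, Lemma
\ref{paths} shows that $P(s,t)$ consists of $s$ and vertices in the lane of $t$.
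So it avoids $A(s)$, and the query is not global. It is sent to
{\sc contraction hierarchies} and costs $\Omega(q^2)$. \qed
\end{proof}

\section{Conclusions and Future Work}

Under the refined definition of highway dimension, we determined the worst-case
query times of {\sc hub labeling} and {\sc contraction hierarchies} up to
constant factors in all three parameters. We also determined the number of
shortcuts in terms of $n$ and $h$, and showed that the $O(h^2)$ cost of
{\sc transit node routing} cannot be lowered.

Some questions remain. We do not know whether polynomial-time preprocessing can
avoid the loss of $\log h$. Our planar bound covers only {\sc hub labeling}, and
it is open whether {\sc contraction hierarchies} needs time $\Omega(h^2\log D)$
in planar graphs. For the unpruned search, the dependence on $h$ lies between
$h^{3-\varepsilon}$ and $h^{O(\log h)}$. Finally, we have not treated directed
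graphs.

\end{document}
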